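# The Luo–Tan measure and the optimal count of pairs of pants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doan, Parlier and Tan proved monotonicity and a lower bound for the pants measure in the Luo–Tan identity. They deduced that a closed hyperbolic surface of genus $g$ has $O(ge^{L/2}/L)$ pairs of pants of perimeter at most $L$. We give a six-term formula for the measure, prove that it is strictly convex at fixed perimeter, and bound it with asymptotic exactness for pants of every shape. We then improve the count to $O(ge^{L/2}/L^2)$ and show that this is optimal whenever $g\ge CL^2$.

## 1. Introduction

Let $X$ be a closed oriented hyperbolic surface of genus $g$. A *pair of pants* in $X$ is a three-holed sphere with geodesic boundary and embedded interior. It is *proper* if its three boundary geodesics are distinct. Its *perimeter* is the sum of its boundary lengths $\ell_1,\ell_2,\ell_3$. The identity of Luo and Tan [LT], in the form given by Hu and Tan [HT], is
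$$\sum_{P\text{ proper}}\varphi(P)+\sum_{P\text{ improper}}\eta(P)=8\pi^2(g-1).$$
Here $\varphi$ is a continuous symmetric function of $x_i=e^{-\ell_i/2}\in(0,1]$. It is written out in [DPT, §2] as a combination of 24 values of the Rogers dilogarithm $\mathcal L$, which is defined by
$$\mathcal L(0)=0,\qquad 2\mathcal L'(w)=-\frac{\log(1-w)}{w}-\frac{\log w}{1-w}.$$

### Previous results

The main theorem of Doan, Parlier and Tan [DPT] says that $\varphi$ and $\eta$ are strictly increasing, that $\eta(x,y)\ge\varphi(x,y,y)$, and that
$$\varphi(x_1,x_2,x_3)\ge\varphi(t,t,t)>24t^3(1-\log t),\qquad t=(x_1x_2x_3)^{1/3}.\tag{1.1}$$
Let $\mathrm{NP}_X(L)$ be the number of pants, proper or not, of perimeter at most $L$. They deduce that
$$\mathrm{NP}_X(L)<\frac{2\pi^2(g-1)e^{L/2}}{L+6}.\tag{1.2}$$
I know of no later improvement of (1.1), nor of one for (1.2) that holds for all surfaces and lengths. Parlier's recent bounds for multicurves [Pa] are polynomial in $L$. However, they depend on the systole and are at least exponential in $g$, so they do not improve (1.2) when $g\ge L^2$.

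### New results

Put
$$u=x_1x_2x_3,\qquad a_i=\frac{u}{x_i^2},\qquad H(a)=\log\Big(1+\frac1a\Big)+\frac{\log(1+a)}a .$$

**Theorem A.**

1. On $(0,1]^3$,
$$\varphi=16\sum_{i=1}^3\Big[\mathcal L\Big(\frac{1+u}{1+a_i}\Big)-\mathcal L\Big(\frac1{1+a_i}\Big)\Big].$$
2. As a function of the lengths, $\varphi$ is strictly convex on every triangle $\{\ell_i\ge0,\ \ell_1+\ell_2+\ell_3=L\}$.
3. We have
$$0<\frac{\varphi}{8u}-\sum_iH(a_i)\le\frac32\sum_ix_i^2.$$
In particular $\varphi>24t^3(1-\log t)+8t^4$.
4. On $(0,1)^3$ we have $x_i\,\partial\varphi/\partial x_i\ge\varphi/4$.

By symmetry, part 2 implies the first inequality of (1.1), with equality only on the diagonal. Part 3 strengthens the second inequality, and part 4 makes the monotonicity of $\varphi$ quantitative.

Part 3 also determines $\varphi$ up to a factor $1+O(1/L)$, uniformly over pants of perimeter $L$. It shows that (1.1) is asymptotically exact on the diagonal. So a better lower bound for individual terms cannot improve the order of (1.2). Nevertheless, that order is not the true one.

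**Theorem B.** There are absolute constants $c,C>0$ such that the following hold for all $L\ge1$.

1. Every closed hyperbolic surface $X$ of genus $g$ satisfies $\mathrm{NP}_X(L)\le C\,g\,e^{L/2}/L^2$.
2. For every $g\ge CL^2$, some closed hyperbolic surface of genus $g$ has at least $c\,g\,e^{L/2}/L^2$ proper pants with perimeter in $(L-1,L]$.

**Corollary C.** On every $X$, the sum of $\varphi(P)$ over the proper pants with perimeter in $(L-1,L]$ is $O(g/L)$. This order is attained for every $g\ge CL^2$.

The corollary follows at once, because Theorem A(3) shows that $\varphi$ is comparable to $Le^{-L/2}$ on these pants. The identity by itself gives only $O(g)$. I have not computed $C$, so (1.2) remains the better explicit bound for small $L$.

### Method and credit

The heart of Theorem B is a birthday estimate: nearly simple geodesics of length $t$ cannot concentrate their endpoints in a set of area much smaller than $t^2$. The square-root threshold for self-intersection is known for random surfaces [WX], for expander surfaces [DS], and for regular graphs [Do]. The version proved here holds for arbitrary subsets of arbitrary surfaces, with no spectral gap.

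We also use three classical ideas, proving the forms we need: maximal inequalities for radial averages [Ne], Margulis functions [EM], and McShane's gaps between simple geodesics [Mc] (see [Hu] for closed surfaces).

## 2. Proof of Theorem A

**Part 1.** Let $\partial=x_1\,\partial/\partial x_1$ and $\sigma(a)=a/(1+a)$. The derivative of $\varphi$ is computed in the proof of [DPT, Lemma 5.2]. In our variables it reads
$$\begin{aligned}\tfrac18\partial\varphi={}&\sigma(u)\sum_i\log(1+1/a_i)+\big(1+\sigma(a_1)-\sigma(a_2)-\sigma(a_3)\big)\log(1+u)\\&-\big(\sigma(a_1)+\sigma(u)\big)\log(1-x_1^2)+\sum_{i=2,3}\big(\sigma(a_i)-\sigma(u)\big)\log(1-x_i^2)\\&+\frac{2x_1^2}{1-x_1^2}\log\frac{1+a_1}{1+u}.\end{aligned}\tag{2.1}$$
For positive functions put $f\wedge k=\log f\,\partial\log k-\log k\,\partial\log f$. This is alternating and turns products into sums, and $2\partial\mathcal L(w)=w\wedge(1-w)$. Since $1-\frac{1+u}{1+a_i}=\frac{a_i(1-x_i^2)}{1+a_i}$, we get
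$$2\partial\Big[\mathcal L\Big(\frac{1+u}{1+a_i}\Big)-\mathcal L\Big(\frac1{1+a_i}\Big)\Big]=\Big(1+\frac1{a_i}\Big)\wedge(1+u)+(1-x_i^2)\wedge\frac{1+a_i}{1+u}.$$
Sum over $i$, using $\partial u=u$, $\partial a_1=-a_1$, and $\partial a_i=a_i$ for $i=2,3$. The result is the right side of (2.1). By symmetry, the two sides of part 1 have the same gradient. Both equal $4\pi^2$ at $(1,1,1)$, so they agree.

**Part 2.** Let $h(s)=H(e^{-s})$. Then $h'(s)=e^s\log(1+e^{-s})$ is strictly increasing, with values in $(0,1)$. Since $2\mathcal L'(1/(1+b))=(1+b)H(b)$, part 1 gives
$$\varphi=16\int_0^u\sum_i\frac{\mathcal L'(w_i)}{1+a_i}\,dv=8\int_0^u\sum_ih(s_i)\,\frac{dv}{1+v},\qquad w_i=\frac{1+v}{1+a_i},\quad s_i=\log\frac{1+v}{a_i-v}.\tag{2.2}$$
Fixing the perimeter fixes $u$, and $a_i=ue^{\ell_i}$. For $0<v<u$, the function $s_i$ is strictly convex in $\ell_i$. Hence so is $h(s_i)$, and part 2 follows.

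**Part 3.** We have $2\mathcal L'(w)=\sum_{k\ge0}(w^k+(1-w)^k)/(k+1)$. So $\mathcal L''$ is strictly increasing, and odd about $1/2$.

Order the variables so that $a_1\ge a_2\ge a_3$. Since $a_1a_2=x_3^2\le1$, for $v>0$ we have $w_2,w_3>1/2$ and $w_1+w_2>1$. Therefore $\sum_i\mathcal L''(w_i)/(1+a_i)^2>0$. The first integrand in (2.2) is thus strictly increasing in $v$, and its value at $v=0$ gives the lower bound.

For the upper bound write $v=\theta u$. As $0<h'<1$,
$$h(s_i)\le H(a_i)+v-\log(1-\theta x_i^2)\le H(a_i)+\theta u-x_i^2\log(1-\theta).$$
Integrate, and use $3u\le\sum x_i^2$.

Finally, $a_1a_2a_3=t^3$, so convexity of $h$ gives $\sum H(a_i)\ge3H(t)$. Moreover
$$H(t)+\log t=(1+1/t)\log(1+t)\ge1+t/2-t^2/6\ge1+t/3.$$

**Part 4.** Substitute $v=\theta u$ in (2.2) and differentiate at fixed $\theta$. Then $\partial\log\frac u{1+v}=\frac1{1+v}$, $\partial s_2=\partial s_3=-\frac1{1+v}$, and $\partial s_1\ge1$. Hence
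$$\partial\varphi\ge8\int_0^u\Big[\sum_ih(s_i)+h'(s_1)-h'(s_2)-h'(s_3)\Big]\frac{dv}{(1+v)^2}.$$
For $s\ge0$ we have $h'(s)\le h(s)/2$. This is the inequality $(1+1/y)^y\le1+y$ for $y=e^s\ge1$.

Also $s_i+s_j\ge0$ for $i\ne j$. So if one of $s_2,s_3$ is negative, then it is smaller than $s_1$ and the other is positive. In every case the bracket is at least $\frac12\sum h(s_i)$. Since $1+v\le2$, part 4 follows. ∎

The notation of this section is not used again.

## 3. Two averaging estimates

Write $X=\Gamma\backslash\mathbb H$, and identify sets and functions on $X$ with their lifts. All constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute. Let $D(p,r)$ be the closed ball in $\mathbb H$, and put
$$A_rf(p)=e^{-r}\int_{D(p,r)}f,\qquad A_t^*f=\sup_{t\le r\le10t}|A_rf|.$$
The operator $A_r$ is self-adjoint on $L^2(X)$, and $A_r1\le\pi$.

**Lemma 1.** For $t\ge1$, $\|A_t^*f\|_2\lesssim\|f\|_2$.

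*Proof.* Consider a Laplace eigenfunction with eigenvalue $\frac14-\nu^2$, where $\nu\in[0,\frac12]\cup i\mathbb R$. The operator $A_r$ multiplies it by the Selberg transform
$$\begin{aligned}m(r)&=2\sqrt2\,e^{-r}\int_{-r}^r\sqrt{\cosh r-\cosh s}\;e^{\nu s}\,ds\\&=2e^{-(1/2-\nu)r}\int_0^{2r}\sqrt{(1-e^{-v})(1-e^{v-2r})}\;e^{-\nu v}\,dv.\end{aligned}$$
Let $r\ge1$. If $\operatorname{Re}\nu\le\frac14$, the first expression gives $|m|+|m'|\lesssim re^{-r/4}$. If $\nu\in[\frac14,\frac12]$, the second gives $|m|\lesssim e^{-(1/2-\nu)r}$ and $m'=-(\frac12-\nu)m+O(e^{-r/2})$. In both cases $|m|\lesssim1$ and $|m'|\lesssim1/r$.

For a finite sum $f$ of eigenfunctions, take $L^2$ norms in
$$A_t^*f\le|A_tf|+\int_t^{10t}|\partial_rA_rf|\,dr.$$
The general case follows by density. ∎

Let $\psi=\max(1,\operatorname{inj}^{-1/2})$, where $\operatorname{inj}$ is the injectivity radius. Points at bounded distance have comparable values of $\psi$. Packing disjoint discs gives
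$$\#\big(\Gamma q\cap D(p,r)\big)\lesssim e^r\psi(q)^4.\tag{3.1}$$

**Lemma 2.** We have $\int_X\psi\lesssim g$. The mean of $\psi$ over the circle of radius $r$ about $p$ is $\lesssim1+e^{-r/4}\psi(p)$. Consequently $A_r\psi(p)\lesssim1+e^{-r/4}\psi(p)$.

*Proof.* On the standard collar of each closed geodesic of length $\ell<1/10$, put $y=\ell\cosh w$, where $w$ is the signed distance to the core. By the collar theorem [Bu, §4.1], the collars are disjoint and $y\ge2$ on their boundaries. Moreover $\operatorname{inj}\asymp y$ on them and $\operatorname{inj}\gtrsim1$ elsewhere.

Fix a smooth positive function $\chi$ with $\chi(y)=y^{-1/2}$ for $y\le\frac12$ and $\chi(y)=1$ for $y\ge1$. Let $F=\chi(y)$ on the collars and $F=1$ elsewhere. Then $F\asymp\psi$. Where $y\le\frac12$,
$$\Delta F=F_{ww}+\tanh w\,F_w=-\big(\tfrac14\tanh^2w+\tfrac12\operatorname{sech}^2w\big)F.$$
Elsewhere $F$ and $\Delta F$ are bounded. So $\Delta F\le-F/4+C$ on $X$. Integrating proves the first claim.

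The circular mean $m(r)$ of $F-4C$ satisfies $m''+\coth r\,m'+m/4\le0$. Let $\Phi$ be the regular solution of the corresponding equation with $\Phi(0)=1$. This spherical function satisfies $0<\Phi(r)\lesssim(1+r)e^{-r/2}$. The function $\sinh r\,(m'\Phi-m\Phi')$ vanishes at $0$ and is nonincreasing. Hence $m(r)\le m(0)\Phi(r)\le F(p)\Phi(r)$. ∎

## 4. The birthday estimate

A complete geodesic in $\mathbb H$ is a *simple line* if it crosses none of its $\Gamma$-translates. Simple lines form a closed set. A pair of points $(p,q)$ is *simple* if some simple line passes within distance $5$ of both. By convexity, that line passes within $5$ of every point of $[p,q]$.

**Proposition 3.** For all $\varepsilon\in(0,1)$ and $K\ge1$ there are $\kappa,t_0>0$, independent of $X$, with the following property. If $t\ge t_0$, $\psi(o)\le K$, and $B\subset X$ has area at most $\kappa t^2$, then
$$Y=\{q\in D(o,t):\ q\in B,\ (o,q)\text{ is simple}\}\subset\mathbb H$$
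has area at most $\varepsilon e^t$.

The idea is to join pairs of simple directions at $o$ by geodesics, which we call bars. If $Y$ is large, the bars sweep out weighted volume of order $t^2$ in the unit tangent bundle. This volume projects to $T^1X$ with bounded multiplicity, and it lies over a set not much larger than $B$.

### 4.1. Good directions and bars

Put $n=t/20$, assumed large. Identify $\partial\mathbb H$ with the circle of directions at $o$, and write $|\cdot|$ for angular distance and for Lebesgue measure. Let $\xi(\tau)$ be the point at distance $\tau$ from $o$ in direction $\xi$. Set
$$\Sigma=\{\xi:(o,\xi(10n))\text{ is simple}\}.$$
Suppose a simple line $\lambda$ witnesses $\xi\in\Sigma$. By exponential convergence of geodesics, $\lambda$ has an endpoint within $O(e^{-10n})$ of $\xi$. Also, at each time in $[n,9n]$, the tangent vector of the ray $\xi$ is within $O(e^{-n})$ of a tangent vector of $\lambda$.

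Let $\theta>0$ be a small absolute constant, fixed in Lemma 4. Let $G(\xi)$ be the set of $j\ge0$ for which the arc of radius $e^{-j}$ about $\xi$ contains an arc of length $\theta e^{-j}$ disjoint from $\Sigma$. If $\xi\in\Sigma$, the middle third of this smaller arc consists of points $\zeta$ with
$$|\zeta-\xi|\le e^{-j},\qquad \theta e^{-j}/3\le\operatorname{dist}(\zeta,\Sigma)\le e^{-j}.$$
So the indicator of $j\in G(\xi)$ is at most $3e^j/\theta$ times the measure of these $\zeta$. Integrating in $\xi$, then $j$, then $\zeta$ gives
$$\int_\Sigma|G(\xi)|\,d\xi\le\frac{12\pi}\theta\log\frac3\theta.$$

Let $Z$ be the set of directions within $e^{-2n}$ of a fixed point of some $\gamma\in\Gamma\setminus\{1\}$ with $d(o,\gamma o)\le3n/2$. By (3.1), $|Z|\lesssim K^4e^{-n/2}$. For a parameter $M\ge1$ put
$$E_0=\{\xi\in\Sigma\setminus Z:|G(\xi)|\le M\}.$$
Then
$$|\Sigma\setminus E_0|\lesssim M^{-1}+K^4e^{-n/2}.\tag{4.1}$$

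Parametrize an oriented line $b$ by arclength, with $b(0)$ its closest point to $o$. Call $b$ a *bar* if it runs from $\xi_-\in E_0$ to $\xi_+\in E_0$, where
$$\xi_+=\xi_-+e^{-u},\qquad u\in[2n,3n],\qquad\psi(b(0))\le M.$$
We call $u$ its *depth* and the arc $[\xi_-,\xi_+]$ its *shadow*. Let $I(b)$ be the middle third of the shadow. For an absolute constant $C_0$,
$$d\big(b(s),\xi_+(u+s)\big)\le C_0\qquad(s\ge0).\tag{4.2}$$

The *chart of $b$* is the upper half-plane coordinate in which $\xi_\pm=\pm1$ and $b(0)=i$. In it, $o=ie^U$ with $U=u+O(1)$. On $[-10,10]$, angular measure is $(2+O(e^{-n}))e^{-U}dx$.

### 4.2. Bounded multiplicity

**Lemma 4.** Let $\gamma_1,\dots,\gamma_N\in\Gamma$ be distinct and let $b_1,\dots,b_N$ be bars. Suppose that the $\gamma_kb_k$ are all the same oriented line, that the points $\gamma_kb_k(0)$ lie in a segment of length $n$, and that the arcs $I(b_k)$ have a common point $\xi$. Then $N\lesssim M^5$.

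*Proof.* Take two of the bars, $b$ and $b'$, with depths $u\ge u'$. Let $\xi_\pm$ be the endpoints of $b$. The corresponding element $\gamma=\gamma_k^{-1}\gamma_l$ satisfies $\gamma b'=b$ and $\gamma b'(0)=b(s)$, with $|s|\le n$. From the chart of $b'$ to the chart of $b$, it is the map
$$w\mapsto\frac{w+\tau}{\tau w+1},\qquad\tau=\tanh(s/2).\tag{4.3}$$
We prove two claims, with absolute constants $C_1$ and $R$.

**(a)** *If $\pm s\ge R$, then $G(\xi_\pm)$ contains $[u+|s|-C_1-1,\ u+|s|-C_1]$.*

By symmetry assume $s\ge R$, and work in the chart of $b'$. Since $\xi\in I(b)\cap I(b')$ and $u\ge u'$, the coordinate of $\xi_+$ lies in $[-\frac12,2]$. The ray from $o$ to $\xi_+$ is therefore nearly vertical at bounded heights.

The point $\gamma^{-1}o$ is within Euclidean distance $O(e^{-s})$ of $-1$, and its imaginary part is $\asymp e^{-u-s}$. For large $R$, every ray from $\gamma^{-1}o$ to a point of $[3,4]$ thus crosses the ray $\xi_+$ within $O(1)$ of $i$, at an angle bounded away from $0$ and $\pi$.

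Seen from $\gamma^{-1}o$, both $[3,4]$ and $[1,4]$ subtend angles $\asymp e^{-u-s}$. Also $\gamma(1)=\xi_+$. So the arc $J=\gamma[3,4]$ has length $\asymp e^{-u-s}$ and lies within $O(e^{-u-s})$ of $\xi_+$.

For $\zeta\in J$ we have found a crossing
$$\zeta(t_2)=\gamma\xi_+(t_1),\qquad t_1=u'+O(1),\quad t_2=u+s+O(1),$$
at an angle bounded away from $0$ and $\pi$. At time $t_1$, the tangent vectors of $\zeta$ and $\xi_+$ are $O(e^{-s})$ apart. If $\zeta\in\Sigma$, some simple line $\lambda$ follows $\zeta$ to within $O(e^{-n})$ at both times $t_1$ and $t_2$. For large $R$ and $n$, the lines $\lambda$ and $\gamma\lambda$ would then cross, which is impossible.

Hence $J\cap\Sigma=\emptyset$. This proves (a) for suitable absolute constants $C_1$ and $\theta$.

**(b)** *If $|s|\le1$, then $u-u'\le R$.*

Suppose $p=u-u'>R$. Let $\lambda_\pm$ be simple lines witnessing $\xi_\pm\in\Sigma$, with endpoints $e_\pm$ near $\xi_\pm$. For large $R$, the points $\xi_\pm$ and $e_\pm$ lie in the middle half of the shadow of $b'$.

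Work in the chart of $b$. Then $e_\pm=\pm1+O(e^{-n})$, and (4.3) gives $\gamma e_\pm\in[-0.9,0.9]$. Since $\lambda_\pm$ passes near $o=ie^U$, its other endpoint has modulus $\gtrsim e^U$ or is $\infty$.

Let $H_\pm$ be the closed half-plane bounded by $\lambda_\pm$ whose ideal boundary contains $[-0.9,0.9]$. As $\lambda_\pm$ is simple, $\gamma\lambda_\pm\subset H_\pm$. So $q=\gamma o$ is within $5$ of both $H_+$ and $H_-$.

We have $d(q,i)=U-p+O(1)$. So points $w\in D(q,5)$ satisfy $|w|\lesssim e^{U-p}$, which is much smaller than the Euclidean radius of $\lambda_\pm$. For such a point, $w\in H_\pm$ implies $\pm\operatorname{Re}w\le\frac32+\operatorname{Im}w$. It follows that
$$|\operatorname{Re}q|\le\tfrac32+O(\operatorname{Im}q).$$
On the other hand, $|\tau|\le\tanh\frac12<\frac12$, so (4.3) gives $|q|\ge2$ for large $n$. Therefore $|q|\lesssim\operatorname{Im}q$, which means that $q$ is within $O(1)$ of $i|q|$. Thus $\log|q|=U-p+O(1)$, and
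$$d(o,\gamma o)=p+O(1)\le3n/2.$$
Now $\gamma\ne1$ maps the shadow of $b'$ onto the shadow of $b$, which is a subarc of it. So $\gamma$ has a fixed point in the shadow of $b$. This gives $\xi_+\in Z$, a contradiction, and proves (b).

To finish, apply (a) with $b$ a deepest bar of the family. Since $|G(\xi_\pm)|\le M$, the points $\gamma_kb_k(0)$ are covered by $O(M)$ unit segments.

Consider the indices belonging to one segment, and fix one of them, $l$. By (b), their depths differ by at most $R$. Each $b_k(0)$ is within $O(1)$ of the point of the ray $\xi$ at the corresponding depth. So the distinct orbit points $\gamma_k^{-1}\gamma_lb_l(0)$ all lie within $O(1)$ of $b_l(0)$. By (3.1) there are $O(M^4)$ of them. ∎

### 4.3. Proof of Proposition 3

Suppose $\operatorname{area}(Y)>\varepsilon e^t$. For $\beta>0$ let
$$B^*=\{A^*_{t/2}1_B>\beta\}\subset X.$$
By Lemma 1, $\operatorname{area}(B^*)\lesssim\beta^{-2}\kappa t^2$. Say that $\xi$ *escapes at time $\sigma$* if $D(\xi(\sigma),C_0)\not\subset B^*$. Let $E$ be the set of $\xi\in E_0$ whose escape times in $[2n,4n]$ have measure at most $n/2$.

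*Step 1: $E$ is large.* Fix $\sigma\in[2n,4n]$, and cut the circle of radius $\sigma$ about $o$ into $O(e^\sigma)$ arcs of length at most $1$. Suppose an arc comes within $C_0$ of a point $z\notin B^*$. The points of $D(o,t)$ radially beyond that arc lie in $D(z,t-\sigma+C_0+1)$. Those belonging to $B$ therefore have area $\lesssim\beta e^{t-\sigma}$.

So the points of $Y\setminus D(o,10n)$ whose direction escapes at time $\sigma$ have area $\lesssim\beta e^t$. All points of $Y\setminus D(o,10n)$ have direction in $\Sigma$. Averaging over $\sigma$ and using Markov's inequality and (4.1), we obtain
$$\varepsilon\lesssim e^{-10n}+\beta+M^{-1}+K^4e^{-n/2}+|E|.$$
Take $\beta=c\varepsilon$ and $M=C\varepsilon^{-2}$, with $c$ small and $C$ large. Then $|E|\gtrsim\varepsilon$ for large $t$.

*Step 2: there are many bars.* Let $\mathcal B\subset E^2$ be the set of endpoint pairs of bars with both ends in $E$. We claim that
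$$\iint_{\mathcal B}\frac{d\xi_-\,d\xi_+}{|\xi_+-\xi_-|}\gtrsim n\varepsilon^2.\tag{4.4}$$
Cut the circle into at most $8e^v$ arcs of length at most $e^{-v}$. By Cauchy–Schwarz, the pairs in $E^2$ at distance at most $e^{-v}$ have measure at least $e^{-v}|E|^2/8$. Multiply by $e^v$ and integrate over $v\in[2n,3n]$ to get
$$\iint_{E^2,\ |\xi-\zeta|\le e^{-2n}}\min\big(|\xi-\zeta|^{-1},e^{3n}\big)\,d\xi\,d\zeta\ge n|E|^2/8.$$
Pairs closer than $e^{-3n}$ contribute $O(1)$. Among the others, consider those with $\psi(b(0))>M$. They satisfy $\psi(\xi_+(u))\gtrsim M$, and the measure being integrated is $du\,d\xi_+$. By Lemma 2 they contribute $O(n(1+Ke^{-n/2})/M)$. This proves (4.4) when $C$ and $t$ are large.

*Step 3: comparing volumes.* Define $f$ on $T^1\mathbb H$ by
$$f(\dot b(s))=|I(b)|\qquad\text{if }b\in\mathcal B,\quad 0\le s\le n,\quad b(s)\in B^*,$$
and $f=0$ elsewhere. By (4.2) and the definition of $E$, the admissible $s$ have measure at least $n/2$ for each $b$. Liouville measure is comparable to $|\xi_+-\xi_-|^{-2}d\xi_-\,d\xi_+\,ds$. So (4.4) gives $\int f\gtrsim n^2\varepsilon^2$.

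By Lemma 4, the arcs $I(b)$ arising from one $\Gamma$-orbit of vectors cover each direction $O(M^5)$ times. Hence $\sum_\gamma f(\gamma w)\lesssim M^5$ for every $w$. This sum vanishes unless $w$ is based in $B^*$. Integrating it over $T^1X$ gives
$$n^2\varepsilon^2\lesssim M^5\operatorname{area}(B^*)\lesssim M^5\beta^{-2}\kappa t^2.$$
Since $t=20n$, this is false when $\kappa$ is small enough in terms of $\varepsilon$. ∎

## 5. Counting simple pairs

Let
$$N_t(p,q)=\#\{\gamma\in\Gamma:\ (p,\gamma q)\text{ is simple and }d(p,\gamma q)\le t\}.$$
This is a function on $X\times X$. Its integral in either variable is at most $\pi e^t$.

**Proposition 5.** For $t\ge1$,
$$N_t(p,q)\lesssim\psi(p)^{1/2}\,\psi(q)^4\,\frac{e^t}{t^2}.$$

*Proof.* Fix $q$. Put $S_t=e^{-t}N_t$ and $W_t(p)=S_t(p,q)/\psi(q)^4$. We prove by induction that $W_t\le Q\psi^{1/2}/t^2$ for an absolute constant $Q$. By (3.1), $W_t\lesssim1$. This covers any bounded range of $t$ once $Q$ is large.

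Let $t$ be large and put $r=t/2+6\le t-1$. Suppose $\gamma$ is counted by $N_t(p,q)$, with witnessing line $\lambda$. Choose $z_0\in\lambda$ within $5$ of the midpoint of $[p,\gamma q]$. For every $z\in D(z_0,1)$, both $(p,z)$ and $(z,\gamma q)$ are simple pairs at distance at most $r$. Therefore
$$W_t(p)\lesssim\int_XS_r(p,z)\,W_r(z)\,dz.\tag{5.1}$$

Let $\varepsilon$ be small, put $K=1/\varepsilon$, and take $\kappa$ from Proposition 3. The set
$$B=\{z\in X:S_r(p,z)>\pi/(\kappa r^2)\}$$
has area at most $\kappa r^2$. Its complement contributes at most $\pi^2/(\kappa r^2)$ to the integral in (5.1). By the induction hypothesis, Cauchy–Schwarz and Lemma 2, the contribution of $B$ is
$$\lesssim\frac{Q\,\psi(p)^{1/2}}{r^2}\Big[\Big(\frac1{\psi(p)}+e^{-r/4}\Big)\int_BS_r(p,z)\,dz\Big]^{1/2}.$$
For large $r$ the bracket is $O(\varepsilon)$. This follows from Proposition 3 if $\psi(p)\le K$, and from $\int_X S_r(p,z)\,dz\le\pi$ otherwise. Thus
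$$t^2W_t(p)\le C/\kappa+C\sqrt\varepsilon\,Q\,\psi(p)^{1/2}$$
with $C$ absolute. Fix $\varepsilon$ with $C\sqrt\varepsilon\le\frac12$. Then take $Q\ge2C/\kappa$ large enough to cover the initial range of $t$. ∎

## 6. The upper bound in Theorem B

### 6.1. Lassos

Let $\alpha$ be an oriented lift of a primitive closed geodesic of length $\ell(\alpha)$, with forward endpoint $\alpha^+$. Put
$$j(o,\alpha)=d(o,\alpha)+\log(e^{\ell(\alpha)}-1).$$
Call $\alpha$ a *lasso at $o$* if some simple line ending at $\alpha^+$ passes within $5$ of $o$, and $j(o,\alpha)\ge\ell(\alpha)+R_0$. Here $R_0$ is a large absolute constant.

**Lemma 6.** For every $o$, we have $\sum_{\alpha\text{ lasso at }o}e^{-j(o,\alpha)}\lesssim1$.

*Proof.* Let $\Lambda$ be the closed set of endpoints of simple lines passing within $5$ of $o$. Fix a lasso $\alpha$, and write $d=d(o,\alpha)$ and $\ell=\ell(\alpha)$. By definition $e^{-d}\le e^{-R_0}(1-e^{-\ell})$.

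Choose coordinates, reflecting if necessary, in which $\alpha$ runs from $0$ to $\infty$, $|o|=1$ and $\operatorname{Re}o>0$. Then $\operatorname{Im}o\asymp e^{-d}$. Every line passing within $5$ of $o$ has an endpoint $a=1+O(e^{-d})$. For large $R_0$ this gives $|a-1|\le(1-e^{-\ell})/2$.

If such a line has an endpoint $x\in(2e^\ell-1,\infty)$, then $a<e^\ell a<x<e^\ell x$. So it crosses its image under $w\mapsto e^\ell w$, which belongs to $\Gamma$. The arc $(2e^\ell-1,\infty)$ is therefore disjoint from $\Lambda$. It has $\alpha^+\in\Lambda$ as an endpoint, and at $o$ it subtends an angle $\asymp e^{-d}/(e^\ell-1)=e^{-j(o,\alpha)}$.

Since $\Gamma$ is discrete, $\alpha^+$ determines $\alpha$. So each component of $\partial\mathbb H\setminus\Lambda$ contains at most two of these arcs, and their total angle is at most $4\pi$. ∎

### 6.2. Setup

It suffices to show that, for large $L$, there are $O(ge^{L/2}/L^2)$ pants with perimeter in $(L-1,L]$. We then sum over unit intervals, using (1.2) for bounded perimeters.

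Let $P$ be such a pair of pants, with $\ell_1\le\ell_2\le\ell_3$. The seam joining its first two boundary components has length $m$, where
$$\cosh m=\frac{\cosh(\ell_3/2)+\cosh(\ell_1/2)\cosh(\ell_2/2)}{\sinh(\ell_1/2)\sinh(\ell_2/2)}.\tag{6.1}$$
Lift the seam to the common perpendicular of two lifts $\alpha_1,\alpha_2$ of these components. In suitable coordinates, $\alpha_1$ has endpoints $1$ and $k=\coth^2(m/2)$, and $\alpha_2$ is the imaginary axis. Orient $\alpha_1$ towards $k$ and $\alpha_2$ towards $0$. Let $\lambda$ be the line from $0$ to $k$.

The ideal triangle with vertices $0,k,e^{\ell_2}k$ is a lift of the self-folded triangle in a spiralling ideal triangulation of $P$. Its edges come from the seam and from the simple arc joining the first boundary component to itself. Hence $\lambda$ is a simple line, and the interior of this triangle embeds in $X$. This holds whether or not $P$ is proper.

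The stabilizers of $\alpha_1$ and $\alpha_2$ generate $\pi_1(P)$ and intersect trivially. So the map $(P,\gamma)\mapsto(\gamma\alpha_1,\gamma\alpha_2)$ is injective. In each of two cases we will choose sets $O_P\subset\mathbb H$ and use the unfolding identity
$$\sum_P\operatorname{area}(O_P)=\int_X\#\{(P,\gamma):o\in\gamma O_P\}\,do.\tag{6.2}$$
To bound the integrand, it is enough to count the possible pairs of lines.

### 6.3. The case $\ell_2>L/100$

From (6.1) and $k-1=\sinh^{-2}(m/2)$ we get
$$k-1\asymp\sinh(\ell_1/2)\,e^{(\ell_2-\ell_3)/2}\asymp(e^{\ell_1}-1)\,e^{\ell_2-L/2}.\tag{6.3}$$
In particular $\log k\le\ell_2/2+O(1)$. Also $\cosh m\ge\coth(\ell_1/2)$, so
$$\frac k{k-1}=\cosh^2(m/2)\ge\frac1{1-e^{-\ell_1}}.\tag{6.4}$$
The centre of the embedded ideal triangle is within $O(1)$ of $ik$, so $\psi(ik)\lesssim1$.

Let $O_P$ be the union of the discs $D(ie^{-\tau},1)$ for $L/800\le\tau\le L/400$. It has area $\gtrsim L$. A point $o$ in one of these discs is within $2$ of $\lambda$, and
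$$d(o,\alpha_1)=\tau+\log\frac k{k-1}+O(1).$$
By (6.4), $\alpha_1$ is a lasso at $o$ when $L$ is large. Write $j=j(o,\alpha_1)$. By (6.3),
$$L/2-j=\ell_2-\tau-\log k+O(1)\ge L/500.\tag{6.5}$$

Since $d(ik,\lambda)<1$, the ray from $o$ to $\alpha_1^+=k$ passes within $3$ of $ik$. Choose a point $y$ on this ray, within $4$ of $ik$, at an integer distance $\nu\le L$ from $o$. Then $\psi(y)\lesssim1$.

Let $\gamma_2\in\Gamma$ be the map $w\mapsto e^{-\ell_2}w$. Both $o$ and $\gamma_2y$ are within $5$ of the simple line $\alpha_2$. By (6.5),
$$d(o,\gamma_2y)=L/2-j+O(1).$$

Now fix $o$ and count. The lasso $\alpha_1$ and the integer $\nu$ determine $y$, and $\gamma_2$ determines $\alpha_2$. By Proposition 5 and (6.5), there are $\lesssim\psi(o)^{1/2}e^{L/2-j}/L^2$ choices for $\gamma_2$. Summing over $\nu$ and using Lemma 6, the integrand in (6.2) is $\lesssim\psi(o)^{1/2}e^{L/2}/L$.

By Lemma 2 the integral is $\lesssim ge^{L/2}/L$. Each $O_P$ has area $\gtrsim L$, so this case contains $O(ge^{L/2}/L^2)$ pants.

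### 6.4. The case $\ell_2\le L/100$

Now $\ell_3>\ell_1+\ell_2$, and (6.1) gives
$$m+\log(e^{\ell_1}-1)+\log(e^{\ell_2}-1)=L/2+O(1).$$
So the lifted seam contains a point $o_P$ with $j(o_P,\alpha_i)=L/4+O(1)$ for $i=1,2$. This point is at distance at least $L/5$ from both ends of the seam, and hence within $1$ of $\lambda$. Let $O_P=D(o_P,1)$.

For a suitable absolute constant $C_2$, let $F(o)$ be the number of lassos $\alpha$ at $o$ with
$$\ell(\alpha)\le L/100,\qquad|j(o,\alpha)-L/4|\le C_2.$$
The function $F$ is bounded, by Lemma 6. For $o\in O_P$, both $\alpha_1$ and $\alpha_2$ are counted by $F(o)$. By (6.2), this case contains $\lesssim\|F\|_2^2$ pants.

For an integer $r\in[L/10,L/5]$, let $F_r(z)$ be the number of lassos $\alpha$ at $z$ with $|j(z,\alpha)-L/4+r|\le C_3$, where $C_3$ is a large absolute constant. Each lasso is counted for $O(1)$ values of $r$, so Lemma 6 gives
$$\sum_re^rF_r(z)\lesssim e^{L/4}.\tag{6.6}$$

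Let $\alpha$ be counted by $F(o)$. Start at the point nearest to $o$ on its witnessing simple line, and move a distance $r$ towards $\alpha^+$, reaching $z_0$. Along a line asymptotic to $\alpha$, the quantity $\sinh d(\cdot,\alpha)$ decreases by exactly the factor $e^{-r}$. Since $d(o,\alpha)-r\ge L/25-O(1)$, we get
$$d(z_0,\alpha)=d(o,\alpha)-r+O(1).$$
Hence $\alpha$ is counted by $F_r(z)$ for every $z\in D(z_0,1)$. This shows that
$$F\lesssim e^rA_{r+6}F_r.$$

Multiply by $F$, integrate, and sum over $r$. Self-adjointness, (6.6), Cauchy–Schwarz and Lemma 1 give
$$L\|F\|_2^2\lesssim\sum_r\int_X(A_{r+6}F)\,e^rF_r\lesssim e^{L/4}\int_XA^*_{L/10}F\lesssim e^{L/4}\sqrt g\,\|F\|_2.$$
So $\|F\|_2^2\lesssim ge^{L/2}/L^2$. This proves Theorem B(1). ∎

## 7. The lower bound in Theorem B

Let $V_{h,n}(\ell)$ be the Weil–Petersson volume of the moduli space of genus $h$ surfaces with $n$ boundary geodesics of lengths $\ell$. Put $V_{h,n}=V_{h,n}(0)$. We use two known estimates, for fixed $n$ and large $h$. By [M2, Theorem 3.5],
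$$V_{h,n+1}\asymp hV_{h,n},\qquad V_{h-1,n+2}\asymp V_{h,n}.$$
By [NWX, Lemma 20],
$$1-c(n)\frac{\sum\ell_i^2}h\ \le\ \frac{V_{h,n}(\ell)}{V_{h,n}}\prod_i\frac{\ell_i/2}{\sinh(\ell_i/2)}\ \le\ 1.$$

Take $h=\lceil C_4L^2\rceil$, with $C_4$ a large absolute constant. On a genus $h$ surface with two boundary geodesics of length $1$, count the interior proper pants that have connected complement and perimeter in $(L-1,L]$. The complement has genus $h-2$ and five boundary components.

By Mirzakhani's integration formula [M1, Theorem 7.1], the Weil–Petersson average of this count is, up to an absolute symmetry factor,
$$\frac1{V_{h,2}(1,1)}\int_{L-1<\sum\ell_i\le L}V_{h-2,5}(1,1,\ell_1,\ell_2,\ell_3)\,\ell_1\ell_2\ell_3\,d\ell.$$
By the two estimates, this is
$$\gtrsim\frac1h\int_{L-1<\sum\ell_i\le L}\ \prod_{i=1}^3\sinh(\ell_i/2)\,d\ell\ \gtrsim\ \frac{L^2e^{L/2}}h\ \gtrsim\ e^{L/2}.$$
So some such surface $Y$ contains $\gtrsim e^{L/2}$ of these pants.

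Given $g>h$, write $g-1=Nh+h'$ with $0\le h'<h$. Glue $N$ copies of $Y$ in a cycle. If $h'>0$, insert into the cycle one surface of genus $h'$ with two boundary geodesics of length $1$. The result is a closed hyperbolic surface of genus $g$. It has $\gtrsim Ne^{L/2}\gtrsim ge^{L/2}/L^2$ proper pants with perimeter in $(L-1,L]$. This proves Theorem B(2). ∎

## References

- [Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.
- [DPT] N. M. Doan, H. Parlier, S. P. Tan, *Measuring pants*, arXiv:2002.02738.
- [Do] B. Dozier, *The Birthday Paradox for non-backtracking walks on regular graphs*, arXiv:2608.26321.
- [DS] B. Dozier, J. Sapir, *Counting geodesics on expander surfaces*, arXiv:2304.07938.
- [EM] A. Eskin, G. Margulis, *Recurrence properties of random walks on finite volume homogeneous manifolds*, in Random Walks and Geometry, de Gruyter, 2004.
- [HT] H. Hu, S. P. Tan, *New identities for small hyperbolic surfaces*, arXiv:1402.1573.
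- [Hu] Y. Huang, *A McShane-type identity for closed surfaces*, arXiv:1203.3860.
- [LT] F. Luo, S. P. Tan, *A dilogarithm identity on moduli spaces of curves*, arXiv:1102.2133.
- [Mc] G. McShane, *Simple geodesics and a series constant over Teichmüller space*, Invent. Math. 132 (1998).
- [M1] M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. 167 (2007).
- [M2] M. Mirzakhani, *Growth of Weil–Petersson volumes and random hyperbolic surfaces of large genus*, J. Differential Geom. 94 (2013).
- [Ne] A. Nevo, *Pointwise ergodic theorems for radial averages on simple Lie groups I*, Duke Math. J. 76 (1994).
- [NWX] X. Nie, Y. Wu, Y. Xue, *Large genus asymptotics for lengths of separating closed geodesics on random surfaces*, arXiv:2009.07538.
- [Pa] H. Parlier, *Counting curves with bounded intersection*, arXiv:2610.32723.
- [WX] Y. Wu, Y. Xue, *Prime geodesic theorem and closed geodesics for large genus*, arXiv:2209.10415.
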